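\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cN{{\mathcal N}}
\newcommand\fA{{\mathfrak A}}
\newcommand\fS{{\mathfrak S}}
\newcommand{\cat}[1]{\textsc{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ab}{ab}

\title{Extensibility and innerness for endomorphisms of arbitrary compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

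\begin{document}
\maketitle

\begin{abstract}
We show that an endomorphism of a compact group $G$, connected or not, extends to every compact overgroup if and only if it is trivial or inner, and that the monoid of functorial extensions is $G$ with a zero adjoined. This removes the connectedness hypothesis from two theorems of A.~Chirvasitu and settles a problem he left open.

If $G$ is a Lie (or finite) group, a single compact Lie (respectively finite) overgroup excludes all other endomorphisms at once. For general $G$ a single overgroup suffices for automorphisms, but not always for endomorphisms.
\end{abstract}

\section*{Introduction}

Our starting point is the problem, left open in \cite[Remark 2.6]{chi1}, of whether the automatic innerness proved there for compact connected groups survives without connectedness.

An endomorphism $\alpha$ of $G$ {\it extends along} a morphism $f:G\to H$ if $f\alpha=\beta f$ for some $\beta\in\End(H)$. One can ask for extensions one $f$ at a time, or for a functorial choice of them. In a category $\cC$ of groups the latter means a natural endomorphism $(\alpha_f)_f$ of the forgetful functor
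\[
U_{G,\cC}:G\downarrow\cC\longrightarrow\cC,\qquad (G\to H)\longmapsto H.
\]
The trivial endomorphism and the inner automorphisms extend in both senses. The following converses are known.
\begin{itemize}
\item Among discrete groups, an automorphism that extends to an automorphism of every overgroup is inner (Schupp \cite{schupp}), and the natural endomorphisms of $U_{G,\cat{Gp}}$ are the trivial one and the conjugations by elements of $G$ (Bergman \cite[Corollary 3]{bg}). Fournier-Facio \cite[Theorem A]{ff} recently found, for every $G$, one overgroup to which only the trivial and inner endomorphisms extend.
\item Schupp's theorem holds within the class of finite groups (Pettet \cite{pettet}; see \cite{sambale} for an elementary proof).
\item Let $G$ be in the category $\cat{CGp}_0$ of compact {\it connected} groups. The components of a natural endomorphism of $U_{G,\cat{CGp}_0}$ are all trivial or all inner \cite[Theorem 2.1]{chi1}, and an endomorphism of $G$ that extends to every compact overgroup is trivial or inner \cite[Theorem A]{chi2}.
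\end{itemize}
The last two results rest on McMullen's theorem \cite[Corollary 2]{mcm} that an automorphism of a compact connected group fixing the class of every representation is inner. That theorem fails already for finite groups.

We remove connectedness from both results. In the functorial setting we also find the conjugating element, which gives the full analogue of Bergman's theorem (Theorem \ref{th:nat}).

\begin{theoremN}
Let $G$ be any compact group, and let $\cC$ be the category $\cat{CGp}$ of all compact groups or its subcategory $\cat{CGp}_0$. Every non-trivial natural endomorphism of $U_{G,\cC}$ is given by $\alpha_f=f(g)(-)f(g)^{-1}$ for a unique $g\in G$. Thus $\End(U_{G,\cC})\cong G\sqcup\{0\}$.
\end{theoremN}

The main result is that in $\cat{CGp}$ innerness requires no functoriality (Theorem \ref{th:main}).

\begin{theoremN}
An endomorphism of a compact group extends to every compact overgroup if and only if it is trivial or an inner automorphism. The same holds within the class of profinite groups.
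\end{theoremN}

In view of \cite{ff}, one would like a single overgroup to do all of the work. Theorems \ref{th:lie} and \ref{th:single} address this.

\begin{theoremN}
Let $G$ be a compact group.
\begin{enumerate}[(a)]
\item If $G$ is Lie (finite), it embeds in a compact Lie (respectively finite) group to which only the trivial and inner endomorphisms of $G$ extend.
\item In general, $G$ embeds in a compact group $H$ such that only the inner automorphisms of $G$ extend to automorphisms of $H$.
\item For $G=\prod_{n\ge1}U(n)$, there is no compact overgroup to which only the trivial and inner endomorphisms extend.
\end{enumerate}
\end{theoremN}

Theorem A follows from Tannaka duality. Theorem B is harder, and it does not follow by applying \cite{chi2} to the identity component $G_0$ and \cite{pettet} to $G/G_0$. Every 1-cocycle $G/G_0\to Z(G_0)$ gives an automorphism acting trivially on both groups, and these automorphisms have to be detected too. Our main device is a wreath product that turns one extension into a {\it simultaneous} extension, up to conjugacy, along finitely many morphisms $G\to L$. Some of those morphisms can then be used to mark parts of $L$ and hold them in place. For finite groups this already finishes the proof. For Lie groups we construct a particular $L$ in which the cocycles can be detected.

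\medskip\noindent{\bf Conventions.}
Compact groups are Hausdorff, morphisms are continuous, and representations are finite-dimensional and unitary. Finite groups count as Lie groups. We write $\pi_0(L)=L/L_0$, $\Ad_l=l(-)l^{-1}$, and $[L,L]$ for the closed commutator subgroup. For morphisms $f,f':G\to L$, the notation $f\sim f'$ means that $f'=\Ad_lf$ for some $l\in L$. The alternating and symmetric groups are $\fA_n$ and $\fS_n$. Recall that an injective endomorphism of a compact Lie group is an automorphism.

\section{Functorial extensions}

\begin{theorem}\label{th:nat}
Let $G$ be a compact group and $\cC\subseteq\cat{CGp}$ a full subcategory containing the compact connected Lie groups. Every non-trivial $\alpha\in\End(U_{G,\cC})$ is of the form $\alpha_f=\Ad_{f(g)}$ for a unique $g\in G$.
\end{theorem}

We use Tannaka's theorem \cite[\S1]{js} in the following form. Suppose given a unitary $u_V\in U(V)$ for every representation $V$ of $G$, such that the $u_V$ commute with all intertwiners and $u_{V\otimes V'}=u_V\otimes u_{V'}$. Then there is a unique $g\in G$ acting as $u_V$ on every $V$. (The customary condition $u_{\overline V}=\overline{u_V}$ follows from unitarity and the invariance of the pairing $\overline V\otimes V\to\bC$.)

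\begin{proof}
Write $\alpha_V$ for the component of $\alpha$ at a representation $G\to U(V)$. We have $\pi\alpha_f=\alpha_{\pi f}\pi$ for every representation $\pi$ of the codomain of $f$, so by Peter--Weyl the $\alpha_V$ determine $\alpha$. Naturality with respect to the projections shows that the component at $G\to U(V)\times U(V')$ is $\alpha_V\times\alpha_{V'}$.

\begin{enumerate}[(1)]
\item {\bf Trivial representations.} The component at the trivial morphism $G\to U(1)$ is $z\mapsto z^k$ for some $k\in\bZ$. If $V$ is trivial, naturality along all morphisms $U(1)\to U(V)$ shows that the differential of $\alpha_V$ is multiplication by $k$. It preserves brackets, so $k^2=k$.

Let $W=\bC^2$ be trivial and put $\widehat V=V\oplus W$. Then $\alpha_{\widehat V}$ restricts to $\alpha_V\times\alpha_W$ on $U(V)\times U(W)$. The conjugates of $U(W)$ generate $U(\widehat V)$, so $k=0$ would make $\alpha$ trivial. Hence $k=1$, and $\alpha_{\widehat V}$ fixes $U(W)$ pointwise.

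\item {\bf The unitaries $u_V$.} Regard $\alpha_{\widehat V}$ as an $n$-dimensional representation of $U(\widehat V)=U(n)$. Its weights form an $\fS_n$-invariant multiset in $\bZ^n$. Their projections to the two coordinates belonging to $W$, and hence to any two coordinates, are $(1,0),(0,1),(0,0),\dots,(0,0)$. The weights are therefore the standard basis vectors, and $\alpha_{\widehat V}$ is inner.

An implementing unitary commutes with $U(W)$, so it has a unique scalar multiple of the form $u_V\oplus1_W$. Then $\alpha_V=\Ad_{u_V}$, and $u_V=1$ for trivial $V$.

\item {\bf Sums and tensor products.} By naturality and uniqueness, the $u_V$ are compatible with unitary equivalences. Naturality along $U(\widehat V)\times U(V')\to U(\widehat V\oplus V')$ shows that $u_{V\oplus V'}\oplus1_W$ preserves $\widehat V$ and agrees there with $u_V\oplus 1_W$ up to a scalar. Restricting to $W$ shows that the scalar is $1$. By symmetry $u_{V\oplus V'}=u_V\oplus u_{V'}$. Since $\End_G(V\oplus V')$ is spanned by unitaries, it follows that the $u_V$ commute with all intertwiners.

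The morphism $U(\widehat V)\times U(\widehat{V'})\to U(\widehat V\otimes\widehat{V'})$ has irreducible image, so $u_{\widehat V\otimes\widehat{V'}}$ is a scalar multiple of $u_{\widehat V}\otimes u_{\widehat{V'}}$. Restricting to $W\otimes W$ shows that the scalar is $1$, and restricting to $V\otimes V'$ gives $u_{V\otimes V'}=u_V\otimes u_{V'}$.
\end{enumerate}
Tannaka's theorem provides $g\in G$ acting as $u_V$ on every $V$. The natural endomorphisms $\alpha$ and $(\Ad_{f(g)})_f$ agree at all representations, so they are equal. Conversely, if $\alpha=(\Ad_{f(g)})_f$ then $g$ acts as $u_V$ on every $V$, which gives uniqueness.
\end{proof}

\begin{remark}
In $\cat{CGp}_0$ functoriality cannot be dropped, because inversion on a torus extends to every compact connected overgroup \cite[Theorem B]{chi2}. The overgroups below must therefore be allowed to be disconnected even when $G$ is connected.
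\end{remark}

\section{Compact Lie groups}

The goal of this section is the following form of Theorem C(a).

\begin{theorem}\label{th:lie}
Every compact Lie group $G$ embeds in a compact Lie group $H$, finite if $G$ is, such that every endomorphism of $G$ extending to $H$ is trivial or inner.

One can take $H=L\wr\fA_n=L^n\rtimes\fA_n$ for a compact Lie group $L$ and some $n\ge5$, with $G\le[H,H]$.
\end{theorem}

For trivial $G$ take $H=\fA_5$. For the rest of the section $G$ is a non-trivial compact Lie group.

\subsection{Simultaneous extensions}

\begin{lemma}\label{le:wreath}
Let $f_1,\dots,f_k:G\to L$ be morphisms to a compact Lie group, with $f_1$ injective. There are $n\ge7$ and an embedding $\iota:G\to H=L\wr\fA_n$, with image in $[H,H]$, having the following property. If a non-trivial $\alpha\in\End(G)$ extends along $\iota$, then some $\theta\in\End(L)$ satisfies
\[
\theta f_i\sim f_i\alpha\quad\text{for all }1\le i\le k.
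\]
\end{lemma}

\begin{proof}
\begin{enumerate}[(1)]
\item {\bf The embedding.} Let $\ab:L\to L^{\ab}=L/[L,L]$ be the quotient map, with $L^{\ab}$ written additively. The Lie algebra of $L$ is spanned by its $L$-fixed vectors and the vectors $\Ad_lv-v$, so $Z(L)_0$ surjects onto $(L^{\ab})_0$. A surjection of tori has a section up to multiplication by a positive integer. Hence there are $m_0\ge1$ and a morphism $\lambda:L^{\ab}\to Z(L)$ with $\ab\circ\lambda=m_0\cdot\id$. For any positive multiple $m$ of $m_0$ we thus have a morphism $f_0:G\to L$ with
\begin{equation}\label{eq:ab}
\ab f_0+\sum_{i=1}^k2^im\,\ab f_i=0.
\end{equation}
Put $n=1+\sum_{i=1}^k2^im$, and take $m$ so large that $n\ge7$ and every morphism $\fA_{n-1}\to L$ is trivial. This is possible because $L$ embeds in some $U(d)$, whose elementary abelian $3$-subgroups have rank at most $d$.

Partition $X=\{1,\dots,n\}$ into sets $X_0,\dots,X_k$ with $|X_0|=1$ and $|X_i|=2^im$ for $i\ge1$. Let $i(x)$ be the index of the part containing $x$, and define
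\[
\iota(g)=\bigl(f_{i(x)}(g)\bigr)_{x\in X}\in L^X\le H.
\]
Modulo the normal closure of $\fA_n$, the coordinate copies of $L$ become equal and commute. So that quotient of $H$ is abelian, and $\iota(G)$ maps trivially to it by \eqref{eq:ab}. In particular $\iota(G)\le[H,H]$.

\item {\bf Normalizing an extension.} Let $\beta\in\End(H)$ extend $\alpha$. By the last paragraph $\beta$ is non-trivial on $\fA_n$, and by the choice of $n$ it does not map $\fA_n$ into $L^X$. The composite $\fA_n\to H\xrightarrow{\beta}H\to\fA_n$ is therefore an automorphism, and so is conjugation by some $\tau\in\fS_n$. Letting $\fS_n$ act on $H$ by conjugation in $L\wr\fS_n$, we get
\[
\Ad_\tau^{-1}\beta(a)=b(a)a\qquad(a\in\fA_n)
\]
for a 1-cocycle $b:\fA_n\to L^X$. On the stabilizer of $1\in X$ the map $a\mapsto b(a)_1$ is a morphism $\fA_{n-1}\to L$, hence trivial. The cocycle identity now shows that $u_{a(1)}:=b(a)_{a(1)}$ is well defined and that $b(a)a=uau^{-1}$ for $u=(u_x)_x$. Thus $\gamma:=\Ad_u^{-1}\Ad_\tau^{-1}\beta$ fixes $\fA_n$ pointwise.

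\item {\bf The endomorphism $\theta$.} The $x$-th copy of $L$ commutes with the stabilizer of $x$ in $\fA_n$. The centralizer of that stabilizer in $H$ consists of the tuples in $L^X$ that are constant off $x$. So $\gamma$ sends an element $l$ of the $x$-th copy to the tuple with entry $\theta_1(l)$ at $x$ and $\eta(l)$ elsewhere, for some $\theta_1,\eta\in\End(L)$. These do not depend on $x$, as $\gamma$ is $\fA_n$-equivariant.

Distinct copies of $L$ commute, so $\eta(L)$ is abelian and commutes with $\theta_1(L)$. Hence $\theta(l):=\theta_1(l)\eta(l)^{-1}$ is an endomorphism, and the $x$-th entry of $\gamma((l_y)_y)$ is $\theta(l_x)\prod_y\eta(l_y)$. On $\iota(G)$ the product is trivial by \eqref{eq:ab}. Comparing entries in $\gamma\iota=\Ad_u^{-1}\Ad_\tau^{-1}\iota\alpha$ gives
\[
\theta f_{i(x)}\sim f_{i(\tau x)}\alpha\qquad(x\in X).
\]
For every conjugacy class $\Omega$ of morphisms $G\to L$ we therefore have
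\[
\sum_{i\,:\,\theta f_i\in\Omega}|X_i|=\sum_{i\,:\,f_i\alpha\in\Omega}|X_i|.
\]
Distinct sets of indices have distinct sums, so the two index sets coincide. This says that $\theta f_i\sim f_i\alpha$ for all $i$.\qedhere
\end{enumerate}
\end{proof}

One more morphism, used as a marker, forces $\theta$ to preserve every component of $L$.

\begin{proposition}\label{pr:mark}
Let $f_1,\dots,f_k:G\to L$ be morphisms to a compact Lie group. There is an embedding $G\to H$, with $H$ of the form described in the last sentence of Theorem \ref{th:lie} and finite if $G$ and $L$ are, having the following property. If a non-trivial $\alpha\in\End(G)$ extends to $H$, then $\alpha$ is an automorphism and some $\theta\in\End(L)$ satisfies
\begin{equation}\label{eq:test}
\theta\text{ induces the identity on }\pi_0(L),\qquad \theta f_i\sim f_i\alpha\quad\text{for all }i.
\end{equation}
\end{proposition}

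\begin{proof}
Put $E=\pi_0(L)$. We first choose a non-abelian simple compact group $\Sigma$ with no non-trivial morphism to $L$, and embeddings $\psi_e:G\to\Sigma$, $e\in E$, whose centralizers are pairwise non-isomorphic. Number the elements of $E$ by $j=1,\dots,|E|$ and let $\nu$ be large.
\begin{itemize}
\item If $G$ and $L$ are finite, let $\Sigma=\fA_\nu$ and let $\psi_j$ consist of $2j$ regular orbits together with fixed points. The centralizer has order $\frac12|G|^{2j}(2j)!\,(\nu-2j|G|)!$.
\item Otherwise let $\Sigma=PU(\nu)$. Fix a faithful representation $V$ of $G$ with no non-zero fixed vector, and let $\psi_j$ come from the sum of $V^{\oplus j}$ and a trivial representation. The centralizer has dimension $j^2\dim\End_G(V)+(\nu-j\dim V)^2-1$.
\end{itemize}
In both cases these numbers decrease strictly with $j$ once $\nu$ is large enough.

Let $L'=\Sigma^E\rtimes L$, where $L$ permutes the factors $\Sigma_e$ through the regular action of $E$. Apply Lemma \ref{le:wreath} to the morphisms $\psi=(\psi_e)_e:G\to\Sigma^E$ and $f_1,\dots,f_k$, all regarded as maps to $L'$. This gives $H$ and, for $\alpha$ as in the statement, some $\theta'\in\End(L')$ with $\theta'\psi\sim\psi\alpha$ and $\theta'f_i\sim f_i\alpha$. After composing $\theta'$ with an inner automorphism we may assume that $\theta'\psi=\psi\alpha$.

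By the choice of $\Sigma$, the map $\theta'$ sends $\Sigma^E$ into itself. It therefore induces $\theta\in\End(L)$, and $\theta f_i\sim f_i\alpha$ in $L$. The group $\Sigma^E$ is a minimal closed normal subgroup of $L'$, and $\theta'$ is non-trivial on it because $\psi\alpha$ is non-trivial. So $\theta'$ restricts to an automorphism of $\Sigma^E$. It follows that $\alpha$ is injective, hence an automorphism, and that $\theta'(\psi(G))=\psi(G)$.

Now $\theta'$ permutes the factors $\Sigma_e$. If $\theta'(\Sigma_e)=\Sigma_{e'}$, it maps the centralizer of $\psi(G)$ in $\Sigma_e$ isomorphically onto the centralizer of $\psi(G)$ in $\Sigma_{e'}$. Hence $e=e'$. For every $l\in L'$, the elements $l$ and $\theta'(l)$ thus permute the factors in the same way, and so have the same image in $E$.
\end{proof}

\begin{remark}\label{re:finite}
For finite $G$, take $L=G$ and $f_1=\id$. Then \eqref{eq:test} says that $\theta=\id$ and that $\alpha$ is inner. This proves Theorem \ref{th:lie} for finite groups, with $H=(\fA_\nu\wr G)\wr\fA_n$, and in particular gives another proof of Pettet's theorem.
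\end{remark}

\subsection{The identity component}

From now on assume $G_0\ne1$. Put $F=\pi_0(G)$ and $Z=Z(G_0)$, and write $\overline g$ for the image of $g\in G$ in $F$. The next three lemmas supply the ingredients of the group $L$ to which Proposition \ref{pr:mark} will be applied. The first is a one-representation form of McMullen's theorem.

\begin{lemma}\label{le:rep}
There is a non-trivial morphism $\rho:G_0\to SU(d)$, $d\ge3$, such that every $\gamma\in\Aut(G_0)$ with $\rho\gamma\sim\rho$ is inner.
\end{lemma}

\begin{proof}
Choose inequivalent irreducible representations $V_1,\dots,V_l$ whose highest weights generate the character lattice of a maximal torus $T$. Put $V=\bigoplus_iV_i^{\oplus2i}$, and let $\rho$ be $V\oplus(\det V)^{-1}$. The irreducible constituents of $\rho$ have pairwise distinct multiplicities, so $\gamma$ fixes the class of each $V_i$. Up to an inner automorphism, $\gamma$ preserves $T$ and the positive Weyl chamber. It then fixes the highest weights, hence fixes $T$ pointwise, and is therefore inner.
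\end{proof}

Let $R$ be a compact connected Lie group. Call a morphism $\phi:SU(2)\to R$ {\it principal} if $\phi(-1)$ is central and the image of the diagonal circle has abelian centralizer in the Lie algebra of $R$. These two conditions exclude the labels $1$ and $0$ from the weighted Dynkin diagram of $\phi$, so this is the usual notion. We use the classical facts that principal morphisms exist, form a single $R$-conjugacy class, and have centralizer $Z(R)$ (see \cite[\S5]{kostant} and \cite{ds}). Directly from the definition, a principal morphism remains principal in any closed connected subgroup containing its image.

Fix a principal $\phi:SU(2)\to G_0$, and let $C$ be the centralizer of its image in $G$. Part (a) of the next lemma goes back to de Siebenthal \cite{ds}.

\begin{lemma}\label{le:principal}
\begin{enumerate}[(a)]
\item We have $G=G_0C$ and $G_0\cap C=Z$. Thus $F=C/Z$ acts on $G_0$ by conjugation.
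\item For this action, every $F$-fixed element of $G_0/Z$ lifts to an $F$-fixed element of $G_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in G$ the morphism $\Ad_g\phi$ is principal, hence $G_0$-conjugate to $\phi$. This gives $G=G_0C$, and $G_0\cap C=Z$ is one of the facts just recalled.

If $hZ\in G_0/Z$ is $F$-fixed, then both $\phi$ and $\Ad_h\phi$ take values in the identity component of the fixed group $G_0^F$. Both are principal there, so $\Ad_h\phi=\Ad_{h'}\phi$ for some $h'\in G_0^F$. Then $hZ=h'Z$.
\end{proof}

We next choose a section $s:F\to C$ with $s(1)=1$ whose cocycle
\[
e(x,x')=s(x)s(x')s(xx')^{-1}
\]
takes values in the finite group $A=\{z\in Z\mid z^r=1\}$, where $r=|\pi_0(Z)|\cdot|F|$. To see that this is possible, write $Z$ additively and start from any normalized section, with cocycle $e'$. Then $|F|e'=\partial b$ for a normalized cochain $b$. The cochain $|\pi_0(Z)|b$ takes values in the torus $Z_0$, so it equals $rb'$ for a normalized cochain $b'$. The cocycle $e'-\partial b'$ is killed by $r$, as required.

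The module in the next lemma is a finite quotient of the splitting module of class field theory \cite{tate}.

\begin{lemma}\label{le:split}
There are a finite $F$-module $Y\supseteq A$ and elements $y_x\in Y$, $x\in F$, such that
\begin{enumerate}[(a)]
\item $y_x+x\cdot y_{x'}=y_{xx'}+e(x,x')$ for all $x,x'\in F$;
\item every $F$-fixed element of $Y/A$ lifts to an $F$-fixed element of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=r|F|$, $y_1=0$ and $Y=A\oplus\bigoplus_{x\ne1}(\bZ/m)y_x$. Use (a) to define the action on the $y_{x'}$. This is well defined because $mA=0$, and it is an action by the cocycle identity for $e$.

The map $y_x\mapsto x-1$ identifies $Y/A$ with the augmentation ideal of $(\bZ/m)[F]$. The fixed elements of that ideal are the elements $j\sum_xx=j\sum_x(x-1)$ with $r\mid j$. The lift $y=j\sum_{x'}y_{x'}$ is fixed, since
\[
x\cdot y=y-j|F|\,y_x+j\sum_{x'}e(x,x')=y.\qedhere
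\]
\end{proof}

\subsection{The test group}

We now assemble $L$, writing ${}^xw$ for the action of $x\in F$ on an element $w$.
\begin{itemize}
\item Let $S$ be the product of copies of $SU(d)$ indexed by $F$, with $({}^x\sigma)_{x'}=\sigma_{x^{-1}x'}$. The usual induction formula
\[
\xi(g)_{x}=\rho\bigl(s(x)^{-1}\,g\,s(\overline g^{\,-1}x)\bigr)
\]
defines a map $\xi:G\to S$ with $\xi(gg')=\xi(g)\cdot{}^{\overline g}\xi(g')$, and $\xi(h)_1=\rho(h)$ for $h\in G_0$.

\item Let $M$ be the finite $F$-module $Y\oplus Z(S)$, and let $D=A\oplus Z(S)\le M$. Put
\[
K=(M\oplus M)\rtimes\langle t\rangle,\qquad t^{|M|}=1,\qquad t(a,b)t^{-1}=(a+b,b).
\]
The group $F$ acts on $K$, diagonally on $M\oplus M$ and trivially on $t$. We identify $M$ with $M\oplus0$. It is central in $K$ and consists of commutators.

\item The group $D$ is central both in $G_0\times S$ and in $K$, with the same $F$-action. Let $P$ be the central product of $G_0\times S$ and $K$ amalgamating $D$, and put
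\[
L=P\rtimes F,\qquad\text{so that}\qquad L_0=G_0\times S.
\]
\end{itemize}
Note that $Z$ and $M$ are central in $P$, and that $G_0$ and $S$ are normal in $L$. The purpose of $K$ is to hold $M$ fixed. A finite central extension is used in a similar way in \cite[\S1]{chi2}, to rule out complex conjugation on $U(n)$.

Write $g\in G$ as $hs(x)$ with $h\in G_0$ and $x\in F$, and define $f_1,f_2,f_3:G\to L$ by
\[
f_1(g)=x,\qquad f_2(g)=h\,y_x\,x,\qquad f_3(g)=\xi(g)\,h\,y_x\,x.
\]
These are morphisms, by Lemma \ref{le:split}(a) and the identity for $\xi$.

\begin{proof}[Proof of Theorem \ref{th:lie}]
By Remark \ref{re:finite} we may assume $G_0\ne1$. Let $H$ be the group attached by Proposition \ref{pr:mark} to $f_1,f_2,f_3:G\to L$, and let $\alpha$ be a non-trivial endomorphism of $G$ that extends to $H$. Then $\alpha$ is an automorphism and some $\theta\in\End(L)$ satisfies \eqref{eq:test}. That condition persists when $\alpha$ is composed with an inner automorphism. It implies that $\theta$ induces the identity on $L/P=F$.

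\begin{enumerate}[(1)]
\item {\bf $\theta$ restricts to automorphisms of $G_0$ and $S$.} For $G_0$ this follows from $\theta f_2\sim f_2\alpha$, because $f_2$ is the identity on $G_0$. The group $\theta(S)$ is then connected, perfect and centralizes $G_0$, so it lies in $S$.

The group $S\cap\ker\theta$ is normal in $L$, so it is finite or all of $S$. In the latter case $\theta f_3(G_0)\le G_0$. This is impossible, since $\theta f_3(G_0)$ is conjugate to $f_3(G_0)$ and $\rho$ is non-trivial. So $\theta|_S$ has finite kernel, and is an automorphism because $S$ is simply connected.

\item {\bf $\theta$ fixes $M$ pointwise and is inner on $S$.} Let $k\in K$. Both $k$ and $\theta(k)$ centralize $L_0=\theta(L_0)$, and they lie in the same component of $L$. Hence $\theta(k)\in kZ(L_0)$. As $Z(L_0)$ commutes with $K$, the map $\theta$ fixes all commutators in $K$, and in particular all of $M$.

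Thus $\theta$ fixes $Z(S)$ pointwise. It therefore preserves each factor $SU(d)$. It is inner on each factor, because the outer automorphisms of $SU(d)$ invert its center, which has order $d\ge3$.

\item {\bf Reduction to a cocycle.} Since $L=Pf_3(G)$, after composing $\alpha$ with an inner automorphism we may assume that
\begin{equation}\label{eq:f3}
\theta f_3=\Ad_pf_3\alpha\quad\text{for some }p\in P.
\end{equation}
Reducing modulo $P$ shows that $\alpha$ induces the identity on $F$. Next, restrict \eqref{eq:f3} to $G_0$ and project $L_0$ to the factor of $S$ indexed by $1\in F$. Both $\theta$ and $\Ad_p$ preserve $G_0$ and are inner on $S$, so we obtain $\rho\sim\rho\,\alpha|_{G_0}$. By Lemma \ref{le:rep}, $\alpha|_{G_0}=\Ad_h$ for some $h\in G_0$.

Replace $\alpha$ by $\Ad_h^{-1}\alpha$ and $p$ by $pf_3(h)$. Then \eqref{eq:f3} still holds, and $\alpha$ is the identity on both $G_0$ and $F$. Consequently
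\[
\alpha(g)=c(\overline g)\,g\qquad\text{for a 1-cocycle }c:F\to Z.
\]

\item {\bf The cocycle is a coboundary in $P/S$.} Evaluate \eqref{eq:f3} at $s(x)$ and work modulo $S$. Since $\theta(y_x)=y_x$, and both $y_x$ and $c(x)$ are central in $P$, we get
\[
\theta(x)\equiv c(x)\,pxp^{-1}\pmod S\qquad(x\in F).
\]
On the other hand $\theta f_1\sim f_1\alpha=f_1$, so there is $q\in L$ with $\theta(x)=qxq^{-1}$ for all $x\in F$. The image of $q$ in $L/P=F$ is central, because $\theta$ induces the identity there. We may thus take $q\in P$. With $w=p^{-1}q\in P$, the two formulas give
\begin{equation}\label{eq:cob}
c(x)\equiv w\cdot{}^xw^{-1}\pmod S\qquad(x\in F).
\end{equation}

\item {\bf The cocycle is a coboundary in $Z$.} By \eqref{eq:cob}, the image of $w$ in
\[
P/ZS\cong(G_0/Z)\times(K/D)
\]
is $F$-fixed. Its first component lifts to an $F$-fixed element of $G_0$ by Lemma \ref{le:principal}(b). As $F$-sets we have $K=M\times M\times\langle t\rangle$ and $K/D=(Y/A)\times M\times\langle t\rangle$, so its second component lifts to an $F$-fixed element of $K$ by Lemma \ref{le:split}(b).

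Hence $w=z\sigma w'$ with $z\in Z$, $\sigma\in S$ and $w'\in P$ fixed by $F$. Since $Z\cap S=1$, \eqref{eq:cob} becomes $c(x)=z\cdot{}^xz^{-1}$. This says that $\alpha=\Ad_z$.\qedhere
\end{enumerate}
\end{proof}

\section{Arbitrary compact groups}

Let $G$ be a compact group, and let $\cN$ be the set of its closed normal subgroups $N$ with $G/N$ Lie. This set is closed under finite intersections and has trivial intersection \cite[Corollary 2.36]{hm}. For each $N\in\cN$ fix an overgroup $H_N$ of $G/N$ as in Theorem \ref{th:lie}, and let $\iota_N:G\to H_N$ be the resulting morphism, with kernel $N$.

\begin{theorem}\label{th:main}
For an endomorphism $\alpha$ of a compact group $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\alpha$ is trivial or an inner automorphism.
\item $\alpha$ extends along every embedding into a compact group.
\item $\alpha$ extends along every morphism to a compact Lie group.
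\item $\alpha$ extends along $\iota_N$ for every $N\in\cN$.
\end{enumerate}
If $G$ is profinite, it suffices to use profinite groups in (b) and finite groups in (c).
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are clear. For the profinite version, note that the $H_N$ are then finite.

For (b)$\Rightarrow$(c) we argue as in \cite[Proposition 1.2]{chi2}. Given $f:G\to H$ with $H$ Lie, embed $G$ in a product $\Pi$ of projective unitary groups of dimension greater than $\dim H$. In the profinite case use simple alternating groups of order greater than $|H|$ instead. Every morphism $\Pi\to H$ is trivial. So an extension of $\alpha$ along the embedding $G\to H\times\Pi$ descends to $H$, and gives an extension along $f$.

Assume (d). Then $\alpha(N)\le N$ for all $N\in\cN$, and by Theorem \ref{th:lie} the induced endomorphism $\alpha_N$ of $G/N$ is trivial or inner. If $\alpha$ is non-trivial, then $\alpha_N$ is non-trivial, hence inner, for all sufficiently small $N$. The closed sets $\{g\in G\mid\alpha_N=\Ad_{gN}\}$ are then non-empty and shrink with $N$. By compactness they have a common point $g$, and $\alpha=\Ad_g$.
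\end{proof}

It remains to see how much a single overgroup can detect when $G$ is not Lie.

\begin{theorem}\label{th:single}
\begin{enumerate}[(a)]
\item Every compact group $G$ embeds in a compact group $H$ such that only the inner automorphisms of $G$ extend to automorphisms of $H$. If $G$ is metrizable or profinite, $H$ can be chosen likewise.
\item If $G=\prod_{n\ge1}U(n)$, then every compact $H\ge G$ has an endomorphism restricting to a non-trivial, non-surjective endomorphism of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (b), choose a representation $H\to U(n)$ that is non-trivial on $G$, and compose it with the inclusions $U(n)\le G\le H$. (Compare the use of universal groups in the remarks of \cite{ff}.)

For (a), choose pairwise distinct non-zero cardinals $\kappa_N$, $N\in\cN$. If $G$ is metrizable then $\cN$ is countable, and we take them finite. Put
\[
H=\prod_{N\in\cN}H_N^{\kappa_N}=\prod_{x\in I}H_x,
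\]
where each index $x$ carries a label $N_x\in\cN$ and $H_x=H_{N_x}$. Embed $G$ by the morphisms $\iota_x=\iota_{N_x}$. Let $\beta\in\Aut(H)$ extend $\alpha\in\Aut(G)$, and let $\beta_x:H\to H_x$ be its coordinates.

\begin{enumerate}[(1)]
\item {\bf Each $\beta_x$ is non-abelian on exactly one factor.} Write $H_x=L\wr\fA_n$. The subgroups $\beta_x(H_y)$, $y\in I$, are normal in $H_x$, commute pairwise, and generate a dense subgroup. One of them, say $R=\beta_x(H_{\tau(x)})$, therefore surjects onto $\fA_n$.

The centralizer of $R$ lies in $L^n$. Taking commutators of a coordinate copy of $L$ with an element of $R$ that moves that coordinate, we see that $R\cap L^n$ surjects onto every coordinate. So the centralizer of $R$ lies in $Z(L)^n$, and $\beta_x$ has abelian image on $\prod_{y\ne\tau(x)}H_y$. Since $\iota_y(G)\le[H_y,H_y]$ for all $y$, it follows that
\begin{equation}\label{eq:coord}
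\iota_x\alpha=\beta_x|_{H_{\tau(x)}}\circ\iota_{\tau(x)},\qquad\text{and hence}\qquad\alpha(N_{\tau(x)})\le N_x.
\end{equation}

\item {\bf $\tau$ is a bijection preserving labels.} Let $\tau':I\to I$ be the corresponding map for $\beta^{-1}$. The group $\beta_x(\beta^{-1}(H_x))=H_x$ is non-abelian, so by (1) the projection of $\beta^{-1}(H_x)$ to $H_{\tau(x)}$ is non-abelian. This means that $\tau'(\tau(x))=x$. By symmetry $\tau'=\tau^{-1}$.

Applying \eqref{eq:coord} to both $\beta$ and $\beta^{-1}$ gives $N_{\tau(x)}=\alpha^{-1}(N_x)$. Thus $\tau$ maps the indices labeled $N$ bijectively onto those labeled $\alpha^{-1}(N)$. The $\kappa_N$ being distinct, we conclude that $N_{\tau(x)}=N_x$.
\end{enumerate}
Now \eqref{eq:coord} says that $\alpha$ extends along every $\iota_N$, so $\alpha$ is inner by Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Pettet also characterized the inner automorphisms of a finite group by lifting along surjections (see \cite{pettet,sambale}). That characterization has no compact analogue. The automorphism $(u,\varepsilon)\mapsto(\varepsilon u,\varepsilon)$ of $G=SU(2)\times\{\pm1\}$ is outer, as it moves a central element. Let $H\to G$ be any surjection from a compact group. By the structure theorem \cite[Theorem 9.24]{hm}, exactly one simple factor of $H_0$ maps onto $SU(2)$, and it does so isomorphically. That factor is normal in $H$, so its involution $z$ is central in $H$. Multiplying by $z$ the elements lying over $\varepsilon=-1$ is then an automorphism of $H$ lifting the given one.
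\end{remark}

\end{document}
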